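\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\CT}{\textit{CT}}
\DeclareMathOperator{\List}{List}
\newcommand{\N}{\mathbb N}
\newcommand{\es}{\Lambda}
\newcommand{\red}{\preccurlyeq}
\newcommand{\nred}{\not\preccurlyeq}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\title{Total conditional complexity of certain objects:\\ a tight bound and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The number of strings of Kolmogorov complexity less than $n$ and the first incompressible string of length $n$ can be obtained from each other by short programs. Vereshchagin showed that \emph{total} programs for this task may need about $n/3$ bits. We prove that the exact answer is $n-\frac32\log_2 n+O(1)$: this many bits suffice for every optimal programming language, and for some optimal language they are necessary for all $n$. For another optimal language $O(1)$ bits suffice. We also settle the questions of total reducibility for all ten objects in Vereshchagin's list. In particular, contrary to his conjecture, for every optimal language the list of halting programs of length less than $n$ has bounded total complexity conditional on the set of compressible strings of length $n+O(1)$.
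\end{abstract}

\section{Introduction}

The conditional Kolmogorov complexity $C(x|y)$ is the length of a shortest program that transforms $y$ into $x$. If the program must halt on every input, we get the total conditional complexity $\CT(x|y)$. Vereshchagin~\cite{ver} asked how these quantities compare on the standard objects of Algorithmic Information Theory. For an optimal programming language $U$ he considered the following ten:
\begin{itemize}
\item $L_n$, the list of strings of complexity less than $n$; $LC_n$, the same list with the complexities attached; and its size $N_n$;
\item $\tilde L_n$, the list of programs shorter than $n$ that halt on the empty input, and its size $\tilde N_n$;
\item $T_n$, the slowest program in $\tilde L_n$ (the first one in case of a tie), and its running time $BB_n$;
\item $B_n$, the largest number of complexity less than $n$;
\item $G_n$, the table of complexities of all $n$-bit strings;
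\item $H_n$, the first $n$-bit string of complexity at least $n$.
\end{itemize}
The index $n$ is a part of each object, and a superscript indicates the language. In terms of $C(\cdot|\cdot)$, all these objects are equivalent up to a constant shift of the index, see \cite[Theorem~15]{SUV} and~\cite{ver}. Let us write $X^U\red Y^V$ if
$$\CT(X^U_n|Y^V_{n+c})=O(1)\quad\text{for some constant }c\ge0.$$
Two questions are posed in~\cite{ver}. First, is $X^U\red X^V$ for all optimal $U,V$? Second, for $X\ne Y$, is $X^U\red Y^U$ for all optimal $U$?

\emph{What was known.} As noted in~\cite{ver}, the first answer is positive for $B,BB,LC$. The second one is positive if $Y$ is one of these three objects, and also for the obvious pairs $N\red L$, $H\red L$, $H\red G$, $\tilde N\red\tilde L$. All other answers were conjectured to be negative. The main results of~\cite{ver} confirm this for $N$ and $H$: for suitable languages and every $c$, each of
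$$\CT(N^U_n|N^V_{n+c}),\quad \CT(H^U_n|H^V_{n+c}),\quad \CT(H^U_n|N^U_{n+c}),\quad \CT(N^U_n|H^U_{n+c})$$
is at least $n/3-O(1)$ for infinitely many $n$. We know of no later improvement. A related qualitative fact is the existence of truth-table incomparable $\Omega$-numbers~\cite{FSW}.

\emph{The tight bound.} We replace $n/3$ by
$$n-\tfrac32\log n-O(1).$$
This bound holds for all pairs among $N,\tilde N,H,T$ simultaneously, and if $c=0$ it holds for all $n$ (Theorem~\ref{lower}). For $N,\tilde N,H$ it is optimal up to the constant term, whatever the languages and the shift are (Theorem~\ref{upper}). It was also asked in~\cite{ver} whether the mutual total complexities of $N$ and $H$ are unbounded for \emph{every} optimal language. They are not (Theorem~\ref{equiv}).

\emph{The classification.} Call $N,\tilde N,H,T$ \emph{short} and $B,BB,LC,L$ \emph{large}. (The list $L$ is not counted as large in~\cite{ver}, but $B_n$ is its largest number, so $B\red L\red LC$.) We show that the answer to the first question is positive for the large objects and for $G$, and negative for $\tilde L$ and for the short objects. The following table says whether $X^U\red Y^U$ holds for all optimal $U$, for none, or for some but not all. Here $X\ne Y$, and the obvious pair $\tilde N\red\tilde L$ is left out.
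\begin{center}
\begin{tabular}{l|cccc}
 & $Y$ large & $Y=G$ & $Y=\tilde L$ & $Y$ short\\ \hline
$X$ large & always & never & never & never\\
$X=G$ & always & & depends on $U$ & never\\
$X=\tilde L$ & always & always & & never\\
$X$ short & always & always & depends on $U$ & depends on $U$
\end{tabular}
\end{center}
This settles Open problems 1--3 of~\cite{ver}. The positive entries in the column of $G$ refute the conjecture. They come from Theorem~\ref{table}, whose closest predecessor is Kummer's theorem~\cite{kum} that the set of compressible strings is truth-table complete for every optimal language. Our reduction uses $O(1)$ bits of advice, but it decides all programs shorter than $n$ from the strings of a single length $n+O(1)$.

\emph{Methods.} The reduction to a game with red positions is taken from~\cite{ver}; see~\cite{games} for the game technique in general. Our strategy adapts the random slopes that H\"aggstr\"om and Mossel~\cite{HM} used to build unpredictable paths in the sense of~\cite{BPP}. The upper bound uses a discrete form of the classical $L^2$ estimate for the Marcinkiewicz integral. The keys in Theorem~\ref{table} are modelled on Talagrand's random monotone functions~\cite{tal}. Theorem~\ref{lists} uses strategy stealing, which was applied to Kolmogorov complexity by Muchnik and Positselsky~\cite{MP} and recently by Milovanov~\cite{mil}.

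Section~\ref{s2} fixes the conventions. Section~\ref{s3} contains the theorems with their proofs and ends with the derivation of the table.

\section{Preliminaries}\label{s2}

Logarithms are binary and $\es$ is the empty string. We identify $n$-bit strings, in particular $H_n$, with the numbers $0,\dots,2^n-1$. A \emph{programming language} is an algorithm $U(p,y)$. We let $C_U(x|y)=\min\{|p|:U(p,y)=x\}$ and $C_U(x)=C_U(x|\es)$. A language is \emph{optimal} if $C_U(\cdot|\cdot)$ is minimal up to an additive constant. The definition of $\CT$ is similar, but only programs that halt on all inputs are allowed. A string $x$ is \emph{compressible} if $C_U(x)<|x|$, and $Q^U_n$ is the set of compressible strings of length $n$.

We use the following facts.
\begin{itemize}
\item $X\red Y$ if and only if $X_n\in f(Y_{n+c})$ for all $n$, for some $c$ and some total computable $f$ whose values are lists of bounded size. The relation $\red$ is transitive.
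\item The numbers $N_n,\tilde N_n,H_n$ are less than $2^n$. They are \emph{lower semicomputable}, that is, they are limits of nondecreasing integer sequences computable uniformly in $n$.
\item The objects $N_n,\tilde N_n,H_n$ have complexity at least $n-O(1)$ \cite[Theorem~15]{SUV}.
\end{itemize}

\begin{lemma}\label{small}
Let $V$ be optimal, and let sets $E_{n,k}$ with $|E_{n,k}|\le2^{n-k}$ be enumerable uniformly in $n,k$. Then for all large enough $k$ and all $n\ge k$:
\begin{itemize}
\item[(a)] $C_V(x)<n$ for all $x\in E_{n,k}$;
\item[(b)] none of $N^V_n,\tilde N^V_n,H^V_n$ belongs to $E_{n,k}$.
\end{itemize}
Also, for all large enough $k$ and all $n\ge k$, both $Q^V_n$ and its complement in $\{0,1\}^n$ have at least $2^{n-k}$ elements.
\end{lemma}
\begin{proof}
An element of $E_{n,k}$, together with $n$, is described by a self-delimiting code of $k$ and its ordinal number written with exactly $n-k$ bits. This takes $n-k+O(\log k)$ bits, which gives (a) and (b).

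To bound $|Q^V_n|$, apply (a) to the strings that start with $k$ zeros. For the complement, enumerate $Q^V_n$, and if at some moment only $2^{n-k}$ strings remain, put them into $E_{n,k}$. By (a), all $n$-bit strings would then be compressible. So this moment never comes.
\end{proof}

We construct languages as follows. Fix an optimal language $W$ and let $U(p,y)=W(p,y)$ for $y\ne\es$. The values $U(p,\es)$ are defined one at a time by a computable process, and we say that the process \emph{issues} the program $p$. Unless stated otherwise, it takes the lexicographically first unused program of the required length. It starts by issuing the empty program with output $\es$. Later programs with output $\es$ are called \emph{dummies}; they change no complexities. Whenever $W(q,\es)$ halts, the process issues a \emph{copy} of $q$, a program of length $|q|+O(1)$ with the same output. This makes $U$ optimal.

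On the $i$th issued program, the algorithm $U$ finds $i$ and runs itself on the $(i-1)$st program before giving the output. Hence $T^U_n$ is the last issued program shorter than $n$. The \emph{current} value of an object is the one defined by the programs issued so far.

\section{Results}\label{s3}

\begin{theorem}\label{lower}
There are optimal languages $U,V$ and a constant $d$ with the following property. Let $X,Y$ be two different objects among $N^U$, $\tilde N^U$, $H^U$, $T^U$, $N^V$, $\tilde N^V$, $H^V$, $T^V$. Then
$$\CT(X_n|Y_{n+c})\ge n-\tfrac32\log n-d$$
holds for all $n\ge1$ if $c=0$, and for infinitely many $n$ for each $c>0$.
\end{theorem}
\begin{proof}
Every nonempty program that we issue has length $16b$ for some $b\ge2$. The copy of $q$ gets the least such length that is at least $|q|+18$. The indices $n$ with $16b<n\le16b+16$ form \emph{level} $b$. Objects with these indices depend only on programs of length at most $16b$. Let $M_b=2^{16b-10}$.

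Call a sequence $F$ \emph{admissible} if $F(0)=0$ and $F(i+1)-F(i)\in\{2,3,4\}$ for all $i$. Level $b$ has a clock $\tau_b<M_b$, initially $0$. It also has eight admissible sequences, one for each object, whose terms are chosen as the clock advances. In each language, and for all $n$ in the level, we maintain the equalities
\begin{equation}\label{inv}
H_n=F_H(\tau_b),\quad N_n=33F_N(\tau_b),\quad \tilde N_n=99F_{\tilde N}(\tau_b),\quad T_n=\langle F_T(\tau_b)\rangle.
\end{equation}
Here the \emph{label} $\langle j\rangle$ consists of a $1$ followed by the $(16b-1)$-bit notation of $j$.

\emph{Serving a level.} Every level is served infinitely often. A program of length at most $16b$, in either language, is \emph{foreign} to level $b$ if it was not issued while serving this level. To serve the level, we first advance $\tau_b$ once for each new foreign program. Then we keep advancing it as long as, in one of the languages and for some $n$ in the level, the $n$-bit string $F_H(\tau_b)$ is currently compressible. Advances of these two kinds are called \emph{pushes}. The clock may also advance for other reasons, described below.

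Let $\Delta$ be the total advance of $\tau_b$ since the previous service. If $\Delta=0$, nothing has changed. Otherwise we restore~\eqref{inv} in each language by issuing programs of length $16b$.
\begin{itemize}
\item For each of the 16 lengths $n$, we issue programs for the $n$-bit strings from the old value of $F_H$ up to, but not including, the new one. This takes at most $64\Delta$ programs.
\item Now $N_n$ has grown by at most $65\Delta$ and its target by at least $66\Delta$. We close the gap by at most $132\Delta$ programs for new strings longer than $16b+16$.
\item Now $\tilde N_n$ has grown by at most $197\Delta$ and its target by at least $198\Delta$. We close the gap by dummies, the last of which is the label $\langle F_T(\tau_b)\rangle$.
\end{itemize}

Suppose that no clock has yet reached its bound. Then each language has at most $M_b/64$ programs foreign to level $b$, and fewer than $397M_b<2^{16b-1}$ programs of length at most $16b$. This follows by induction on $b$. The copies and the empty program number at most $2^{16b-17}=M_b/128$, and so do the programs of lower levels, while level $b$ itself issues fewer than $396M_b$ programs. Thus we never run out of programs, and only labels start with $1$. A foreign program causes at most two pushes, since $F_H$ is increasing. So $\tau_b$ is pushed at most $M_b/16$ times.

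\emph{Pairing the levels.} Partition the levels computably into pairs $b<b'$ so that every positive difference $b'-b$ occurs infinitely often. The two levels of a pair share one clock $\tau<M=M_{b'}$, namely $\tau_{b'}=\tau$ and $\tau_b=\lfloor\tau M_b/M\rfloor$. A push of $\tau_b$ consists of $M/M_b$ pushes of $\tau$. So $\tau$ is pushed at most $M/8$ times. The sixteen sequences of the pair are chosen by Bob in the following game.

\emph{The game.} There are a clock $\tau$, initially $0$, and admissible sequences $F_1,\dots,F_{16}$. The sequence $F_r$ has length $2^{m_r}$, where $m_r\ge1$ and $2^{m_r}$ divides $M$. Its \emph{current term} is $F_r(\lfloor\tau2^{m_r}/M\rfloor)$. Bob names each term when it becomes current. Alice may push the clock by one, at most $M/2$ times in total. For each $r$ she may also declare, at moments of her choice, at most $p_r$ \emph{guesses for $F_r$}. A guess is a function that predicts the current term of $F_r$ from the current terms of the other fifteen sequences; its arguments and values are less than $4M$. A position is \emph{red} if some guess declared so far is correct in it. As long as the position is red, the clock advances by itself. Alice wins if $\tau$ reaches $M$.

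\begin{lemma}\label{game}
There is a rational constant $\gamma>0$ such that Bob has a winning strategy whenever $p_r\le\gamma2^{m_r}/m_r^{3/2}$ for all $r$.
\end{lemma}

The game is finite, so we can find this strategy by exhaustive search. We let Bob follow it and make Alice's moves ourselves. The pushes have already been described. To describe the guesses, take indices $n,n'$ from the levels of the pair, two different objects $X,Y$, and a program $q$ with $|q|<n-\frac32\log n-d$ in the language that defines $\CT$. Suppose that $q$ is found to halt on all the finitely many values of $Y_{n'}$ that~\eqref{inv} allows. Then, through~\eqref{inv}, it defines a guess for the sequence of $X_n$, and we declare this guess. If $d$ is a large enough absolute constant, the number of guesses is within the bound of the lemma.

Alice obeys the rules until some clock reaches its bound, and Bob wins, so no clock ever does. Each game therefore stabilizes in a position that is not red, and~\eqref{inv} holds for the final objects. Hence $\CT(X_n|Y_{n'})\ge n-\frac32\log n-d$ whenever $n,n'$ lie in the same level or in paired levels. This covers $c=0$; the indices $n\le32$ are handled by increasing $d$. For other $c$ take $n=16b+1$. Then $n+c$ lies in level $b+\lfloor c/16\rfloor$, which for infinitely many $b$ equals $b$ or is paired with $b$.
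\end{proof}

\begin{proof}[Proof of Lemma~\ref{game}]
One of the players has a winning strategy. So it suffices to defeat any fixed strategy of Alice. We choose the sixteen sequences in advance, independently at random, and show that Bob wins with positive probability.

\emph{A random sequence of length $2^m$.} Let $a=1/(32\sqrt{m+1})$. For every dyadic interval of integers $I\subset[0,2^m)$, choose $\xi_I$ independently and uniformly in $[-a,a]$. Put $s(j)=\sum_{I\ni j}\xi_I$, let $\bar s(j)$ be the point of $[-1,1]$ nearest to $s(j)$, and define
$$F(i)=\Bigl\lfloor\sum_{0\le j<i}\bigl(3+\bar s(j)\bigr)\Bigr\rfloor.$$
This sequence is admissible. Call $j$ \emph{clipped} if $|s(j)|\ge1$. By Chebyshev's inequality this has probability at most $(m+1)a^2/3=1/3072$.

Call $i$ \emph{bad} if, for some $t<i$, more than one eighth of the interval $[t,i)$ is clipped, and \emph{good} otherwise. There are at most 8 times as many bad indices as clipped ones. Indeed, take the largest bad $i$ and its $t$, then the largest bad $i'\le t$ and its $t'$, and so on. The intervals $[t,i),[t',i'),\dots$ are disjoint, and $(t,i],(t',i'],\dots$ cover all bad indices. So the expected fraction of bad indices is at most $1/384$.

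We claim that for all $t<i$ and all $y$,
\begin{equation}\label{unp}
\Pr[\,i\text{ is good and }F(i)=y\mid F(0),\dots,F(t)\,]\le\frac{128\sqrt{m+1}}{i-t}.
\end{equation}
Choose a dyadic interval $I\subset[t,i)$ with $|I|\ge(i-t)/4$, and fix all variables except $\xi_I$. This fixes $F(0),\dots,F(t)$. The sum in the definition of $F(i)$ is a nondecreasing piecewise linear function of $\xi_I$. Wherever $i$ is good, at least half of $I$ is not clipped, so the derivative of this function is at least $|I|/2$. Hence the values of $\xi_I$ for which $i$ is good and the sum lies in $[y,y+1)$ have measure at most $2/|I|$. Dividing by $2a$ gives~\eqref{unp}.

\emph{Counting red positions.} The expected number of clock values at which some sequence has a bad current index is at most $16M/384=M/24$.

Now fix $r$ and $t$, and condition on $F_r(0),\dots,F_r(t)$ and on all the other sequences. This determines which guesses for $F_r$ Alice declares while its current index is $t$. It also determines their predictions at all later clock values. Each index lasts for $M/2^{m_r}$ clock values. By~\eqref{unp}, for each of these guesses, the expected number of clock values from then on at which it is correct and the index is good is at most
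$$\frac M{2^{m_r}}\Bigl(1+\sum_{t<i<2^{m_r}}\frac{128\sqrt{m_r+1}}{i-t}\Bigr)=O\Bigl(\frac{M m_r^{3/2}}{2^{m_r}}\Bigr).$$
Summing over $t$, over the guesses and over $r$, we see that the expected number of red positions in the play is at most $M/24+O(\gamma M)$. For small $\gamma$ this is less than $M/2$. As Alice pushes at most $M/2$ times, with positive probability the clock stays below $M$.
\end{proof}

\begin{theorem}\label{upper}
For all optimal $U,V$, all $X,Y\in\{N,\tilde N,H\}$ and every fixed $c\ge0$,
$$\CT(X^U_n|Y^V_{n+c})\le n-\tfrac32\log n+O(1).$$
\end{theorem}
\begin{proof}
We will regard the approximation of $X^U_n$ as a function of the approximation of $Y^V_{n+c}$ and extrapolate this function. A function $f$ from the integers less than $M$ to $\N$ is called \emph{$K$-slow} if it vanishes on negative numbers and $0\le f(i)-f(i-1)\le K$ for all $i$.

\begin{lemma}\label{extra}
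Given an integer $K\ge1$, one can compute a rational $\gamma>0$ and a number $m_0$ with the following property. For $m\ge m_0$, $M=2^m$ and $D=\lfloor\gamma m^{3/2}\rfloor$ there is a table of integers $\xi(t,i)$, $0\le t<i<M$, such that for every $K$-slow $f$ all but at most $M/K$ of the points $i\in[0,M)$ satisfy
\begin{equation}\label{pred}
f(i)=2f(t)-f(2t-i)+\xi(t,i)\quad\text{for some multiple $t$ of $D$ in }[0,i).
\end{equation}
\end{lemma}

Such a table can be found by search. Let $m=n+c$, $x=X^U_n$ and $y=Y^V_m$, so that $x,y<M$. Let $x_s,y_s$ be their approximations from below, and let $K=2^{k+2}$. For $0\le i\le y$, let $\varphi(i)$ be the value of $x_s$ at the first stage $s$ with $y_s\ge i$, and put
$$f(i)=\min\{\varphi(i),\,f(i-1)+K\}.$$
Extended by zero to the left and by a constant to the right, $f$ is $K$-slow. Call $i\le y$ \emph{exceptional} in each of the following cases.
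\begin{itemize}
\item $f(i)\ne\varphi(i)$. Then $f$ grows by $K$ at $i$, which happens at most $M/K$ times.
\item $y_s=i$ and $x_s>\varphi(i)+K$ for some $s$. Then $x_s$ grows by more than $K$ while $y_s=i$, which also happens at most $M/K$ times.
\item Condition~\eqref{pred} fails at $i$. This depends only on $f(0),\dots,f(i)$.
\end{itemize}
There are at most $3M/K\le2^{m-k}$ exceptional points, and they can be enumerated given $m$ and $k$. By Lemma~\ref{small}(b) we can fix $k$ so that $y$ is not exceptional for any large $n$. Then
$$x=2f(t)-f(2t-y)+\xi(t,y)+r$$
for some multiple $t<y$ of $D$ and some $r\in[0,K]$.

Our program contains $t/D$, $r$ and the parity of $m$. It is padded to length $m-\lfloor\frac32\log m\rfloor+\mathrm{const}$. For large $m$, this length and the parity determine $m$. The program waits until $y_s\ge t$ and computes $f$ up to $t$. This step terminates and does not depend on the input. Then, on input $i$, the program returns $2f(t)-f(2t-i)+\xi(t,i)+r$ if $t<i<M$, and $0$ otherwise. It is total and maps $y$ to $x$.
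\end{proof}

\begin{proof}[Proof of Lemma~\ref{extra}]
Throughout, $m$ is large in terms of $K$ and $\gamma$. Let $\beta=30K^3$ and $\sigma=\sqrt{10\beta/m}$. Choose the $\xi(t,i)$ independently and uniformly among the integers of absolute value at most $2\sigma(i-t)$. There are $(K+1)^M$ slow functions. So it suffices to show that the table fails for a fixed $f$ with probability less than $(K+1)^{-M}$.

Extend $f$ by a constant to the right and put $\delta(i,d)=f(i)-2f(i-d)+f(i-2d)$. The equality in~\eqref{pred} means that $\xi(t,i)=\delta(i,i-t)$. We first show that
\begin{equation}\label{sq}
\sum_i\sum_{d\ge1}\delta(i,d)^2/d^3\le10K^2M.
\end{equation}
The sequence $f(i)-f(i-1)$ has squared $\ell_2$-norm at most $K^2M$. The sequence $\delta(\cdot,d)$ is obtained from it by the Fourier multiplier $(1-z^d)^2/(1-z)$, where $|z|=1$. For $\rho=|1-z|>0$ we have $|1-z^d|\le\min(d\rho,2)$, so
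$$\sum_{d\ge1}\frac{|1-z^d|^4}{\rho^2d^3}\le\sum_{d\le2/\rho}d\rho^2+\sum_{d>2/\rho}\frac{16}{\rho^2d^3}\le4+6.$$
Now~\eqref{sq} follows from Parseval's identity.

Call $i\in[0,M)$ \emph{regular} if $i\ge\sqrt M$ and $\sum_d\delta(i,d)^2/d^3\le\beta$. By~\eqref{sq}, at most $M/(3K)+\sqrt M+1\le2M/(3K)$ points are not regular.

Fix a regular $i$. The sum of $1/d$ over $m^3\le d\le\sqrt M/2$ is at least $0.3m$. The values of $d$ with $|\delta(i,d)|>\sigma d$ contribute at most $\beta/\sigma^2=0.1m$ to it, so the remaining values contribute at least $m/5$. Round each remaining $d$ up to the nearest $d'$ for which $D$ divides $t=i-d'$. Then $d'\le2d\le i$ and
$$|\delta(i,d')|\le\sigma d+4KD\le2\sigma d'.$$
So $\xi(t,i)=\delta(i,d')$ with probability at least $1/(5\sigma d')\ge1/(10\sigma d)$. Each $t$ arises from at most $D$ values of $d$. Hence the sum of these probabilities over distinct $t$ is at least
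$$\frac m{50\sigma D}\ge A,\qquad\text{where } A=\frac1{50\gamma\sqrt{10\beta}}.$$
Thus~\eqref{pred} fails at $i$ with probability at most $\exp(-A)$, independently for different $i$. The probability that it fails at more than $M/(3K)$ regular points is at most $2^M\exp(-AM/(3K))$. For small $\gamma$ this is less than $(K+1)^{-M}$.
\end{proof}

\begin{theorem}\label{equiv}
There is an optimal language $U$ such that $\CT(X^U_n|Y^U_n)=O(1)$ for all $X,Y\in\{N,\tilde N,H,T\}$.
\end{theorem}
\begin{proof}
Run the construction of Theorem~\ref{lower} with no guesses and with all sequences equal to $F(i)=2i$. Clocks move only when pushed, so they stay below their bounds. By~\eqref{inv}, each of the four objects is obtained from $(\tau_b,n)$ by a total computable function, and conversely.
\end{proof}

For a vector $v$ of natural numbers, let $|v|$ be the sum of its coordinates.

\begin{theorem}\label{table}
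Let $V$ be optimal and let $c_0$ be a constant. Let $v_n$ be a vector of $2^{n+c_0}$ natural numbers, lower semicomputable uniformly in $n$, with $|v_n|\le2^{n+c_0}$. Then $v\red Q^V$. In particular, $X^U\red Q^V\red G^V$ for all optimal $U,V$ and all $X\in\{G,\tilde L,N,\tilde N,H,T\}$.
\end{theorem}
\begin{proof}
Let us first deduce the second statement. For $N,\tilde N,H$ use one nonzero coordinate, and for $\tilde L_n$ use its indicator vector. For $T_n$ use the indicators of $\tilde L_n$ and of $\tilde L_n\setminus\{T_n\}$. The latter set is enumerable: it consists of the programs that lose the comparison with another halting program. For $G_n$ use the numbers $n+c_1-C_U(x)$, $|x|=n$, where the constant $c_1$ makes them nonnegative. Their sum is $\sum_{i\le n+c_1}\#\{x\in\{0,1\}^n:C_U(x)<i\}=O(2^n)$.

To prove the first statement, we \emph{mark} a small fraction of the strings of length $m=n+O(1)$. By Lemma~\ref{small}, marked strings are compressible. So we can write into $Q=Q^V_m$, although we do not control its other elements. We will record the approximations of $v=v_n$ there, on many time scales at once.

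\emph{Parameters.} For an integer $a\ge3$ let
$$u=2^{24a},\quad K=2^au,\quad m=n+c_0+26a,\quad M=2^m,\quad J=M/K.$$
Then $|v|\le2^{-a}J$. We pad $v$ with zeros to $J$ coordinates and assume that $n$ is large in terms of $a$. Define $e_\lambda=\log J$ and $e_{\ell-1}=\lfloor e_\ell/2\rfloor$ for $\ell=\lambda,\dots,0$, where $\lambda\ge2$ is such that $8a\le e_0<16a$. Put
$$D_\ell=J2^{-e_\ell}\quad(-1\le\ell\le\lambda),\qquad q_\ell=12KD_{\ell-1}2^{e_\ell/16}\quad(0\le\ell\le\lambda).$$
In particular, $D_\lambda=1$. From $e_\ell\ge8a2^\ell$ and $2e_{\ell-1}\le e_\ell\le2e_{\ell-1}+1$ we get
\begin{align}
q_\ell&\le17M2^{-7e_\ell/16}\le2^{-a}M,\label{q1}\\
q_{\ell+2}&\le uD_\ell2^{a+4-3e_\ell/4}\le uD_\ell2^{-\ell-1}.\label{q2}
\end{align}

\emph{Decoding.} A \emph{record} of \emph{rank} $\ell\in[0,\lambda]$ is a triple $(\ell,j,w)$, where $j\in[0,J)$ is a multiple of $D_\ell$, $w\in\N^J$ and $|w|\le J$. The records and an additional root form an acyclic directed graph. Edges lead from the root to all records of rank $0$. An edge leads from a record $(\ell',j',w')$ to a record $(\ell,j'+D_\ell,w)$ if $\ell\ge1$, $w\ge w'$ coordinatewise and $|w-w'|\le D_\ell$.

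Each record will have a family of subsets of $\{0,1\}^m$, called its \emph{keys}. The record $(\ell,j,w)$ is \emph{visible} in $S\subset\{0,1\}^m$ if $S$ includes one of its keys and $|S|\le K(j+3D_{\ell-1})$. Let $\List(S)$ consist of all $w$ for which $(\lambda,\lfloor|S|/K\rfloor,w)$ is the end of a path from the root whose records are all visible in $S$.

\begin{lemma}\label{keys}
If $n$ is large in terms of $a$, the keys can be chosen so that the following holds.
\begin{itemize}
\item[(i)] For every record $(\ell,j,w)$ and all disjoint $S,P\subset\{0,1\}^m$ with $|S|=jK$ and $|P|\ge q_\ell$, there is $F\subset P$ of size $uD_\ell$ such that $S\cup F$ includes a key of this record.
\item[(ii)] For every chain $S_0\subset\dots\subset S_M$ with $|S_i|=i$, the indices $i$ with $|\List(S_i)|>2^aK$ give at most $2^{-a}J$ different values of $\lfloor i/K\rfloor$.
\end{itemize}
\end{lemma}

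We find such keys by exhaustive search. If there are none, we mark nothing.

\emph{Marking.} We grow a set $S$ from the empty set, one string at a time. Each added string is either marked by us or found in the enumeration of $Q$. \emph{Epoch} $j$ is the period when $\lfloor|S|/K\rfloor=j$. For each rank $\ell$, the epochs are divided into consecutive \emph{windows} of $D_\ell$ epochs. If fewer than $2^{-a}M$ strings are outside $S$ when epoch $j$ starts, we abort. Otherwise we do the following.
\begin{enumerate}
\item If $w_{j-1}$ equals the current approximation of $v$, let $w_j=w_{j-1}$. If not, obtain $w_j$ by adding $1$ to a coordinate in which $w_{j-1}$ is smaller. Here $w_{-1}=0$.
\item For each $\ell$ such that $D_\ell$ divides $j$, in increasing order, apply (i) to the record $(\ell,j,w_j)$. The resulting set $F$ is the \emph{task} of the window of rank $\ell$ that starts now. As $P$ we take the part of the current task of rank $\ell-2$ that lies outside $S$, provided that $\ell\ge2$ and this part has at least $q_\ell$ elements. Otherwise $P$ is the complement of $S$, which is large enough by~\eqref{q1}.
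\item Mark $u$ strings outside $S$ (or all of them, if fewer remain) in each of the following sets: the current task of rank $\lambda$; the current task of rank $\lambda-1$; the task of the previous window of rank $\ell$, where $2^\ell$ is the largest power of two dividing $j$. The last set is used only if $\ell\le\lambda-2$ and that window exists. Since $3u<K$, the epoch is not over yet.
\item Approximate $v$ and enumerate $Q$ into $S$ until the epoch ends. If meanwhile the approximation differs from $w_j$, or $|\List(S)|>2^aK$, finish the epoch at once by marking arbitrary strings.
\end{enumerate}
The point of step 2 is that one mark serves many ranks. Separate marks for each rank would be too many, as the number of ranks is unbounded.

Step 3 marks at most $3uJ=3\cdot2^{-a}M$ strings in total. In step 4, at most $|v|\le2^{-a}J$ epochs are cut short for the first reason, and by (ii) at most $2^{-a}J$ for the second. So we mark at most $5\cdot2^{-a}M\le2^{m-(a-3)}$ strings. The process is computable given $m$ and $a$. By Lemma~\ref{small} we can fix $a$ so that, for all large $n$, all marked strings are in $Q$ and $2^{-a}M\le|Q|\le M-2^{-a}M$.

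Then $S\subset Q$ at all times and we never abort. The process stays forever in step 4 of some epoch $t$, and eventually $S=Q$. It follows that $t\ge2^{-a}J\ge2D_0$, $w_t=v$ and $|\List(Q)|\le2^aK$. The function $\List$ is total and computable, and $2^aK$ is a constant. So it remains to show that $v\in\List(Q)$.

\emph{Tasks are completed in time.} We claim that, when a window of rank $\ell$ ends, at most $uD_\ell2^{-\ell-1}$ strings of its task are outside $S$. For ranks $\lambda$ and $\lambda-1$ none are, by step 3. For $\ell\le\lambda-2$ use downward induction and consider the $D_\ell/D_{\ell+2}$ subwindows of rank $\ell+2$. If at the start of one of them fewer than $q_{\ell+2}$ strings of the task are outside $S$, the claim follows from~\eqref{q2}. Otherwise every subwindow takes its task from these strings, and so brings at least $uD_{\ell+2}(1-2^{-\ell-3})$ of them into $S$. Then at most $uD_\ell2^{-\ell-3}$ remain.

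For $\ell\le\lambda-2$ we have $2^{\ell+1}\le\log J\le\sqrt J\le D_\ell$. So the next window contains $D_\ell2^{-\ell-1}$ epochs in which step 3 works on this remainder, and they suffice to exhaust it. Thus a task of rank $\ell$ chosen in epoch $j$ lies in $S$ by the start of epoch $j+2D_\ell$. A task of rank $\lambda$ is completed in step 3 of its own epoch.

\emph{The visible path.} For $\ell<\lambda$, let $j_\ell$ be the largest multiple of $D_\ell$ not exceeding $t-2D_\ell$, and let $j_\lambda=t$. Go from the root to $(0,j_0,w_{j_0})$. Then, for $\ell=1,\dots,\lambda$, go through the records $(\ell,j,w_j)$ with $j=j_{\ell-1}+D_\ell,\ j_{\ell-1}+2D_\ell,\dots,j_\ell$. By step 1 this is a path in our graph, and it ends at $(\lambda,t,v)$. The tasks of all its records are completed, so $Q$ includes a key of each of them. Each of them has $j>t-3D_{\ell-1}$, so $|Q|<K(t+1)\le K(j+3D_{\ell-1})$. Hence they are all visible in $Q$.
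\end{proof}

\begin{proof}[Proof of Lemma~\ref{keys}]
Give the records of rank $\ell$ the \emph{weight} $\omega_\ell=uD_\ell e_\ell/128$. Since $D_\ell e_\ell\ge\log J\ge m/2$, all weights are at least $m$. For a record $(\ell,j,w)$ put $f=uD_\ell$, $z=3KD_{\ell-1}$ and $\theta=f/z\le1/2$. Make each set $Z$ with $|Z|\le jK+z$ a key of this record with probability
$$2^{-4\omega_\ell}\,\theta^{|Z|}(1-\theta)^{jK+z-|Z|},$$
independently for all sets and records.

(i) Fix the record, $S$ and $P$. Consider the sets $Z=Z_0\cup F$ with $Z_0\subset S$, $F\subset P$ and $|F|=f$. Using $(1-\theta)^z\ge4^{-f}$, we see that the sum of their probabilities is
$$2^{-4\omega_\ell}\binom{|P|}f\theta^f(1-\theta)^{z-f}\ge2^{-4\omega_\ell}\Bigl(\frac{|P|}{4z}\Bigr)^f\ge2^{-4\omega_\ell}2^{fe_\ell/16}=2^{4\omega_\ell}\ge M^4.$$
So the probability that none of them is a key is at most $\exp(-M^4)$. There are only $2^{O(M)}$ choices of the record, $S$ and $P$. Hence (i) holds with probability tending to $1$.

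(ii) Every vertex has at most $2^{\omega_\ell}$ successors of rank $\ell$. Indeed, for $\ell\ge1$ their number is at most $\binom{J+D_\ell}{D_\ell}\le2^{(e_\ell+3)D_\ell}$. For $\ell=0$ it is at most $J4^J\le2^{3J}$, and $\omega_0\ge2^{8a}J/128\ge3J$.

For a tree $\mathcal T$ in our graph, directed away from a vertex $\nu$, let $\omega(\mathcal T)$ be the total weight of its vertices other than $\nu$. Let $\Phi(\nu)$ be the sum of $2^{-3\omega(\mathcal T)}$ over all such trees. Induction starting from the sinks gives
$$\Phi(\nu)\le\prod_{\nu\to\nu'}\bigl(1+2^{-3\omega(\nu')}\Phi(\nu')\bigr)\le\exp\Bigl(2\sum_\ell2^{-2\omega_\ell}\Bigr)\le2.$$

Fix a chain, and call a record \emph{open} if it is visible in some member of the chain. An open record $(\ell,j,w)$ has a key inside $S_i$ for $i=\min(M,jK+z)$. So it is open with probability at most $2^{-4\omega_\ell}$, independently of the other records. Suppose that at least $M$ records are ends of open paths from the root. Then there is a tree $\mathcal T$ growing from the root, with all records open and $\omega(\mathcal T)\ge mM$. The probability of this is at most
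$$\sum_{\omega(\mathcal T)\ge mM}2^{-4\omega(\mathcal T)}\le2^{-mM}\,\Phi(\text{root})\le2M^{-M}.$$
There are $M!=o(M^M)$ chains. So, with probability tending to $1$, every chain has fewer than $M=JK$ such records. Each value of $\lfloor i/K\rfloor$ counted in (ii) accounts for more than $2^aK$ of them, and different values account for different records. This proves (ii).
\end{proof}

\begin{theorem}\label{never}
Let $U,V$ be any optimal languages. Then (a) $B^U\nred Y^V$ if $Y$ is not large, and (b) $\tilde L^U\nred Y^V$ if $Y$ is short.
\end{theorem}
\begin{proof}
(a) The object $Y^V_{n+c}$ lies in a finite set computable from $n$. So a reduction would give a computable upper bound for $B^U_n$, and there is no such bound.

(b) Let $n$ be a power of two and put $a_i=\lfloor\tilde N^U_{n+i}/2^i\rfloor<2^n$.

\begin{lemma}\label{tie}
For every computable sequence of natural numbers $y_n<2^{2n/3}$ there is a constant $r$ such that, for all large powers of two $n$, we have $y_n=(a_i-a_j)/(j-i)$ for some $1\le i<j\le r$.
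\end{lemma}

Assume that $\tilde L^U\red Y^V$. Then $\tilde L^U_{n+\log n}$ belongs to a family of $O(n2^n)$ lists computable from $n$. Each list of the family suggests values of $a_1,\dots,a_{\log n}$, and hence at most $\log^4n$ pairs of numbers of the form $(a_i-a_j)/(j-i)$. For large $n$ we can therefore compute a pair $y_n,y'_n<2^{2n/3}$ that is suggested by no list. By the lemma, applied to each of the two sequences, this pair is suggested by the true list. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tie}]
Let $r=2^{k+2}$, and let $n$ be so large that $r<n$ and $ry_n\le2^n$. We approximate $a_1,\dots,a_r$ from below. Initially all the indices $1,\dots,r$ are \emph{active}. Whenever the current minimum of $a_i+iy_n$ over the active indices is attained at a single $i$, we mark the current value of $a_i$ for this $i$, unless it is marked already. An index that has received $2^{n-k}$ marks ceases to be active.

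When a mark is made, all other active indices have values above the minimum, and they stay above it. So different marks are made at different values of the minimum. These values are less than $2^{n+1}$. Hence at most $2^{k+1}<r$ indices cease to be active.

Let $E_{n+i,k}$ consist of all $z$ such that $\lfloor z/2^i\rfloor$ is marked for $i$. It has at most $2^{n+i-k}$ elements. It can be enumerated given $n+i$ and $k$, since $n$ is the largest power of two below $n+i$. By Lemma~\ref{small}(b), for a large enough fixed $k$ no final value $a_i$ is marked. So in the limit the minimum is attained at least twice, that is, $a_i+iy_n=a_j+jy_n$ for some $i<j$.
\end{proof}

\begin{theorem}\label{lists}
(a) There is an optimal $U$ such that $X^V\red\tilde L^U$ for all optimal $V$ and all $X$ that are not large. (b) There is an optimal $U$ such that $X^U\nred\tilde L^U$ for $X=N,H,T$.
\end{theorem}
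\begin{proof}
(a) Let $U(0p,y)=W(p,y)$, and let $U(1z,\es)$ halt exactly when $C_W(z)<|z|$. Then $Q^W_m$ can be read from $\tilde L^U_{m+2}$, and Theorem~\ref{table} applies.

(b) A \emph{requirement} consists of $X\in\{N,H,T\}$, numbers $c,p$, and a partial computable function $f$ whose values are lists of at most $p$ objects. It is met if $f$ is not total or if $X_n\notin f(\tilde L_{n+c})$ for some $n$. We split the positive lengths into consecutive \emph{zones} $[n_0,n_1)$, one for each requirement, where $n_1$ is computed from $n_0,c,p$. A requirement issues programs only in its own zone. It looks only at objects with indices at most $n_1$, so later requirements do not disturb it.

The copy of $q$ has length $|q|+110$. The copies and the programs shorter than $n_0$ are \emph{foreign} to the zone. For $n\ge n_0+110$, at most $\varepsilon2^n$ foreign programs are shorter than $n$, where $\varepsilon=2^{-109}$. The requirement waits until $f$ halts on all possible lists with indices at most $n_1$. Then it acts as follows.

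\emph{The case $X=T$.} Let $n$ be large, $n_1=n+c$ and $h=2^{n-3}$. We choose an order $\pi(1),\pi(2),\dots$ of the unused programs of length $n-1$. From now on all programs of this length, including the copies, are issued in this order. Call $j$ a \emph{hit} if $\pi(j)\in f(\tilde L_{n_1})$ at some moment when $\pi(j)$ is the last issued program of length $n-1$. We claim that some order gives fewer than $h$ hits, whatever happens later.

A \emph{scenario} specifies the sequence of lengths of the future programs shorter than $n_1$, the programs themselves for lengths below $n_0$, and $h$ moments in this sequence with different values of $j\ge1$. Encode the length $\ell$ in unary by $n_1-\ell$ bits. Since $\sum_{\ell<n_1}(n_1-\ell)2^\ell<2^{n_1+1}$, there are $2^{O(2^n)}$ scenarios, where the constant depends on $c$ and $n_0$.

Fix a scenario and reveal a uniformly random order $\pi$ from its end. Once $\pi(j+1),\pi(j+2),\dots$ are known, so is the set $\{\pi(1),\dots,\pi(j)\}$, and hence so is the current list $\tilde L_{n_1}$ at the chosen moment. The program $\pi(j)$ is uniform in this set, so that moment gives a hit with conditional probability at most $p/j$. All $h$ moments give hits with probability at most $p^h/h!=2^{-\Omega(n2^n)}$. For large $n$ the union bound proves the claim, and we find $\pi$ by search.

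Now we issue a dummy of length $n-1$ whenever the current $T_n$ is not one of the $\pi(j)$ or belongs to $f(\tilde L_{n_1})$. The first reason occurs at most $1+\varepsilon2^n$ times and the second fewer than $h$ times. So the programs of length $n-1$ are not exhausted, and in the limit $T_n\notin f(\tilde L_{n+c})$.

\emph{The cases $X=N$ and $X=H$.} Here we attack many indices at once. Let $k$ be large, and call the $k$ even numbers $n\in(2k,4k]$ \emph{coordinates}. Choose $n_1\in[4k+c,5k]$ so that the zone splits into groups of 100 consecutive lengths. A set of programs shorter than $n_1$ is \emph{balanced} if its programs of each length in the zone form a lexicographic initial segment, and within each group these segments have equal sizes. There are at most $2^{2^{n_0}}(2^{5k})^{k/20}$ balanced sets. Whenever the current $\tilde L_{n_1}$ is not balanced, we balance it by as few dummies as possible.

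Let $S$ consist of all tuples $(x_n)\in\N^k$ with the following property: for some balanced value of $\tilde L_{n_1}$, we have $x_n\in f(\tilde L_{n+c})$ for all coordinates $n$. Then $|S|\le p^k2^{k^2/4+2^{n_0}}$, so $|S|^2<2^{k^2}$ for large $k$. It suffices to keep the tuple $(X_n)$ out of $S$.

\emph{The game.} A token starts at $0\in\N^k$, and a move adds a vector from $\N^k$ to its position. Bob opens with an arbitrary move, and then the players alternate. Every move of Alice must end in $S$, and every further move of Bob must end outside $S$. In coordinate $n$, Alice may add at most $2\varepsilon2^n$ in total, and Bob at most $2\varepsilon2^n+2^k\le3\varepsilon2^n$. A player who cannot move loses.

\begin{lemma}\label{steal}
If $|S|^2<2^{k^2}$, then Bob has a winning strategy.
\end{lemma}

The game is finite, so we can find this strategy and follow it. To add $j$ to $N_n$, we issue programs of length $n-1$ for $j$ strings that have no programs yet. To add $j$ to $H_n$, we issue them for $j$ consecutive strings, starting with the current $H_n$. All other growth of the $X_n$ is attributed to Alice, including the growth before the game started. Whenever the current tuple is in $S$, the growth accumulated in this way becomes her next move.

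Each unit of her growth in coordinate $n$ is due to a separate program shorter than $n$, which is either foreign or issued for a smaller coordinate. There are at most $\varepsilon2^n+3\varepsilon(2^{n-2}+2^{n-4}+\cdots)\le2\varepsilon2^n$ such programs. So Alice obeys the rules, Bob always has a reply, and the final tuple is outside $S$.

Finally, for each length $\ell$ in the zone, the copies and the moves use at most $2^{\ell-110}+3\varepsilon2^{\ell+1}\le2^{\ell-100}$ programs. So every length has enough programs for balancing.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{steal}]
Suppose that Alice has a winning strategy. Choose $z\in\{0,\dots,2^k-1\}^k$ that is not a difference of two elements of $S$. Bob plays against her strategy on two boards. On the first board he opens with $0$, and she answers with some vector $w$. On the second board he opens with $w+z$. After that he repeats each move she makes on one board as his own move on the other.

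After such a repetition the two tokens differ by $z$. The token she has just moved is in $S$, so the other one is not. On either board Bob spends at most $z$ plus what Alice has spent on the other board. Thus all his moves are legal and he never loses. Since the game is finite, Alice loses on one of the boards, a contradiction.
\end{proof}

\emph{Derivation of the classification.} The first column of the table is known from~\cite{ver}, given that $B\red L\red LC$. The rest of the first row follows from Theorem~\ref{never}(a), and the rest of the second column from Theorem~\ref{table}. The remaining entries of the third column follow from Theorem~\ref{lists}; for $X=G$ note that $H\red G$. In the last column, the entries for $\tilde L$ and $G$ follow from Theorem~\ref{never}(b) and $\tilde L\red G$. The entry for short $X$ follows from Theorems~\ref{lower} and~\ref{equiv}.

The first question has a positive answer for $L$ because it has one for $B$, and for $G$ by Theorem~\ref{table}. It has a negative answer for the short objects by Theorem~\ref{lower}. For $\tilde L$, take $U$ from part (a) of Theorem~\ref{lists} and $V$ from part (b). Then $\tilde L^U\red\tilde L^V$ would imply $H^V\red\tilde L^V$, which is false.

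\section{Open problems}

1. For $c>0$, Theorem~\ref{lower} gives its bound only for infinitely many $n$. Is there one optimal language for which $\CT(H_n|N_{n+c})\ge n-\frac32\log n-O_c(1)$ for all $c$ and all $n$?

2. Theorem~\ref{upper} does not cover $T_n$. For pairs of short objects that involve it, the largest possible growth lies between $n-\frac32\log n-O(1)$ and $n+O(1)$. What is it?

3. Theorem~\ref{lists}(b) shows only that $\CT(N_n|\tilde L_{n+c})$ and $\CT(H_n|\tilde L_{n+c})$ can be unbounded. How fast can they grow?

4. The fourth problem of~\cite{ver}, an exact analysis of the two token games of that paper, is not addressed here.

\begin{thebibliography}{99}
\bibitem{BPP} I.~Benjamini, R.~Pemantle, Y.~Peres. Unpredictable paths and percolation. \emph{Annals of Probability} 26 (1998), 1198--1211.
\bibitem{FSW} S.~Figueira, F.~Stephan, G.~Wu. Randomness and universal machines. \emph{Journal of Complexity} 22 (2006), 738--751.
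\bibitem{HM} O.~H\"aggstr\"om, E.~Mossel. Nearest-neighbor walks with low predictability profile and percolation in $2+\epsilon$ dimensions. \emph{Annals of Probability} 26 (1998), 1212--1231.
\bibitem{kum} M.~Kummer. On the complexity of random strings. \emph{STACS 1996}, LNCS 1046, 25--36.
\bibitem{mil} A.~Milovanov. Limit on the computational power of C-random strings. arXiv:2605.16261, 2026.
\bibitem{games} An.~Muchnik, I.~Mezhirov, A.~Shen, N.~Vereshchagin. Game interpretation of Kolmogorov complexity. arXiv:1003.4712, 2010.
\bibitem{MP} An.~Muchnik, S.~Positselsky. Kolmogorov entropy in the context of computability theory. \emph{Theoretical Computer Science} 271 (2002), 15--35.
\bibitem{SUV} A.~Shen, V.~Uspensky, N.~Vereshchagin. \emph{Kolmogorov Complexity and Algorithmic Randomness}. American Mathematical Society, 2017.
\bibitem{tal} M.~Talagrand. How much are increasing sets positively correlated? \emph{Combinatorica} 16 (1996), 243--258.
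\bibitem{ver} N.~Vereshchagin. On information content in certain objects. arXiv:2307.04530, 2023.
\end{thebibliography}

\end{document}
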